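\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Op}{\Omega^\perp}
\newcommand{\eps}{\varepsilon}
\newcommand{\vx}{\bm{x}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vg}{\bm{g}}
\newcommand{\ve}{\bm{e}}
\newcommand{\mH}{\bm{H}}
\newcommand{\mS}{\bm{S}}
\newcommand{\mX}{\bm{X}}
\newcommand{\mZ}{\bm{Z}}
\newcommand{\mQ}{\bm{Q}}
\newcommand{\mI}{\bm{I}}

\title{A Short Proof of Sparse Recovery from Quadratic Measurements\\ via Convex Programming}
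\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\vx\in\R^n$ be a $k$-sparse vector, observed through $m$ measurements $|\langle\vz_j,\vx\rangle|^2$ with Gaussian $\vz_j$. Li and Voroninski proved that a semidefinite program combining the $\ell_1$ norm and the trace recovers $\vx$ up to sign from $O(k^2\log n)$ measurements. We give an elementary, self-contained proof of their theorem, for their whole range of parameters and with a smaller failure probability. It needs no dual certificate, restricted isometry property or empirical process theory. The main step replaces the measurement constraints, one at a time, by exponential weights with random signs. We also give a short proof of their lower bound on $m$.
\end{abstract}

\section{Introduction}

\subsection{Introduction and the main results}
Two well-known families of random equations can be solved exactly by convex relaxation. The problem treated here combines them. Throughout, $\vz_1,\dots,\vz_m\in\R^n$ are IID standard normal vectors and $n\ge2$.

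\paragraph{Compressed Sensing}
A $k$-sparse vector $\vx$ is recovered with high probability from the linear measurements $\langle\vz_j,\vx\rangle$ by $\ell_1$ minimization, once $m$ exceeds a constant multiple of $k\log(en/k)$; see \cite{CRT,Donoho,RV}.

\paragraph{PhaseLift}
Suppose that the signs are lost, so that the data are
\begin{equation}\label{system}
b_j=|\langle\vz_j,\vx\rangle|^2,\qquad j=1,\dots,m.
\end{equation}
These equations are linear in $\vx\vx^T$. Once $m$ exceeds a constant multiple of $n$, this matrix is with high probability their positive semidefinite solution of least trace \cite{CSV,CL}.

\medskip
For sparse $\vx$ and $m<n$, Ohlsson, Yang, Dong and Sastry \cite{OYDS} proposed using both penalties:
\begin{equation}\label{program}
\begin{array}{ll}
\text{minimize}&\quad\|\mX\|_1+\lambda\tr(\mX)\\
\text{subject to}&\quad\vz_j^T\mX\vz_j=b_j,\quad j=1,\dots,m,\\
&\quad\mX\succeq0.
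\end{array}
\end{equation}
The main theorem of Li and Voroninski \cite[Theorem 1.2]{LV} gives conditions under which this relaxation is exact. We prove it in the following form.

\begin{theorem}\label{thm1}
Let $\vx\in\R^n$ be a fixed unit vector with $k$ nonzero entries, and let $\lambda\ge\sqrt k\,\|\vx\|_1$. Then $\vx\vx^T$ is the unique minimizer of \eqref{program} with probability at least
\[
1-7n^2\exp\left(-2^{-16}\,m/\lambda^2\right).
\]
In particular, if $m\ge2^{19}\lambda^2\log n$, the probability is at least $1-7n^{-6}\ge1-n^{-3}$.
\end{theorem}

\noindent Remark 1: The statement in \cite{LV} assumes $\sqrt k\|\vx\|_1+1<\lambda<n^2/4$ and $m>C_0\lambda^2\log n$. It bounds the failure probability by
\[
(2\log n+3)\left(4e^{-\gamma m/(2\log n+3)}+n^{-3}\right)+(5+2n^2)e^{-\gamma m},
\]
with numerical constants $C_0$ and $\gamma$. This quantity always exceeds $n^{-3}$, so Theorem \ref{thm1} contains that statement, with $C_0=2^{19}$. Since $\|\vx\|_1\le\sqrt k$, the choice $\lambda=k$ is always allowed, and then $O(k^2\log n)$ measurements suffice.

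\medskip
\noindent Remark 2: The proof in \cite{LV} imports two isometry estimates from \cite{CSV} and builds an approximate dual certificate by the golfing scheme of Gross \cite{Gross}. The simplest earlier proof that we know is due to Chen, Chi and Goldsmith \cite[Theorem 4]{CCG}, and it also covers noise and sub-Gaussian vectors. It avoids the certificate, but it must establish an $\ell_2/\ell_1$ restricted isometry property for a debiased measurement operator and then decompose the error into pieces to which that property applies. The proof below has no counterpart of either step.

\medskip
\noindent Remark 3: We show that the kernel of the measurements misses the descent directions of the objective. This strategy comes from Gordon \cite{Gordon} and Rudelson and Vershynin \cite{RV}. Tropp \cite{Tropp} and Kueng, Rauhut and Terstiege \cite{KRT} carried it out for PhaseLift by the small-ball method \cite{KM}, and related arguments treat other lifted sparse programs in \cite{TR,MRD}. From that method we take the randomly signed sum $\mS$ defined below. The method passes from $\mS$ to the kernel by combining anti-concentration, symmetrization, the contraction principle and the bounded differences inequality. Here one induction, Lemma \ref{key}, replaces all four, and its only input is a first moment. Averaging over one sign at a time is borrowed from the proof of the contraction principle \cite[Theorem 4.12]{LT}. We know of no earlier appearance of the lemma itself.

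\medskip
Li and Voroninski also showed that the quadratic dependence on $k$ cannot be avoided by tuning $\lambda$ \cite[Theorem 1.3]{LV}. This too has a short proof without duality, which gives a slightly better probability.

\begin{theorem}\label{thm2}
Let $\vx\in\R^n$ be a fixed unit vector with $k$ nonzero entries, and suppose $4\le k\le m\le n/(40\log n)$. With probability at least $1-m/n^5$, the matrix $\vx\vx^T$ can minimize \eqref{program} for some $\lambda\in\R$ only if
\[
m\ge\min\left(\Big(\frac k4-1\Big)^2,\ \frac{\max(\|\vx\|_1^2-k/2,\,0)^2}{500\log^2n}\right).
\]
\end{theorem}

\subsection{Definitions and notations}
For a matrix $\mX$, we write $\|\mX\|$, $\|\mX\|_F$ and $\|\mX\|_*$ for the spectral, Frobenius and nuclear norms. The norms $\|\mX\|_1$ and $\|\mX\|_\infty$ are taken entrywise. Symmetric matrices carry the inner product $\langle\mX,\mH\rangle=\tr(\mX\mH)$.

Let $G$ be the support of $\vx$. The matrix $\mX_\Omega$ agrees with $\mX$ on $G\times G$ and vanishes elsewhere, and $\mX_{\Op}=\mX-\mX_\Omega$. The measurement operator is $\cA(\mX)=(\vz_j^T\mX\vz_j)_{j=1}^m$. Finally, let $\eps_1,\dots,\eps_m$ be IID uniform signs, independent of the $\vz_j$, and put
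\[
\mS=\sum_{j=1}^m\eps_j\vz_j\vz_j^T.
\]

\section{The proof of Theorem \ref{thm1}}
We begin with two routine Gaussian computations. We then show that recovery can fail only if $\ker\cA$ meets a fixed compact set $K$. The key lemma bounds the probability of this event by an exponential moment of $\mS$, and the theorem follows by choosing the exponent.

\subsection{Preliminaries}
The first lemma uses the difference of two measurements, a device also found in \cite{CCG}. The second is the usual net argument, as in \cite{Vershynin}.

\begin{lemma}\label{first}
If $\vz$ is a standard normal vector and $\mH$ is symmetric with $\|\mH\|=1$, then $\E|\vz^T\mH\vz|\ge1/2$.
\end{lemma}

\begin{proof}
Let $\vg_1,\vg_2$ be independent standard normal vectors. Both vectors $(\vg_1\pm\vg_2)/\sqrt2$ are standard normal, and the values of the quadratic form at them differ by $2\vg_1^T\mH\vg_2$. If $\vu$ is a unit eigenvector of $\mH$ with eigenvalue $\pm1$, then
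\[
\E|\vz^T\mH\vz|\ge\E|\vg_1^T\mH\vg_2|=\sqrt{2/\pi}\,\E\|\mH\vg_2\|_2\ge\sqrt{2/\pi}\,\E|\langle\vu,\vg_2\rangle|=2/\pi.\qedhere
\]
\end{proof}

\begin{lemma}\label{mgf}
For $0\le t\le1/8$,
\[
\E e^{t\|\mS\|_\infty}\le2n^2e^{4t^2m}\qquad\text{and}\qquad\E e^{t\|\mS_\Omega\|}\le2\cdot9^ke^{16t^2m}.
\]
\end{lemma}

\begin{proof}
For a unit vector $\vu$ and $|r|\le1/4$, the variable $\langle\vz_j,\vu\rangle$ is standard normal, so
\[
\E e^{r\eps_j\langle\vz_j,\vu\rangle^2}=\frac12\left(\frac1{\sqrt{1-2r}}+\frac1{\sqrt{1+2r}}\right)\le\frac1{\sqrt{1-4r^2}}\le e^{4r^2}.
\]
Multiply over $j$ and bound a maximum by a sum. For any finite set $U$ of unit vectors, this gives
\begin{equation}\label{finite}
\E\exp\Big(r\max_{\vu\in U}|\vu^T\mS\vu|\Big)\le2|U|e^{4r^2m},\qquad0\le r\le1/4.
\end{equation}

For the first claim, let $U$ consist of the $n^2$ vectors $\ve_i$ and $(\ve_i\pm\ve_l)/\sqrt2$, $i<l$, where $(\ve_i)$ is the standard basis. Each entry of $\mS$ is either one of the values $\vu^T\mS\vu$ or half the difference of two of them. Apply \eqref{finite} with $r=t$.

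For the second, let $U$ be a maximal $1/4$-separated set of unit vectors supported on $G$. The open balls of radius $1/8$ about its points in $\R^G$ are disjoint and lie in a ball of radius $9/8$, so $|U|\le9^k$. Every unit vector $\vv$ supported on $G$ is within $1/4$ of some $\vu\in U$, and then $|\vv^T\mS\vv-\vu^T\mS\vu|\le\|\mS_\Omega\|/2$. Hence $\|\mS_\Omega\|\le2\max_{\vu\in U}|\vu^T\mS\vu|$. Apply \eqref{finite} with $r=2t$.
\end{proof}

\subsection{Exact recovery by a condition on the kernel}
Define the nonempty compact set
\[
K=\left\{\mH=\mH^T:\ \|\mH\|=1,\quad\|\mH\|_*+\lambda^{-1}\|\mH_{\Op}\|_1\le4\right\}.
\]
In the next lemma the objective is expanded as in \cite{LV}. The observation about negative eigenvalues appears, for instance, in \cite{KS}.

\begin{lemma}\label{cone}
Let $\lambda\ge\sqrt k\|\vx\|_1$. If $K\cap\ker\cA=\emptyset$, then $\vx\vx^T$ is the unique minimizer of \eqref{program}.
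\end{lemma}

\begin{proof}
Suppose that $\mX\ne\vx\vx^T$ is feasible and that its objective value is at most that of $\vx\vx^T$. Then $\mH=(\mX-\vx\vx^T)/\|\mX-\vx\vx^T\|$ lies in $\ker\cA$. We show that it also lies in $K$.

Let $\vs=\sgn(\vx)$, with zero entries outside $G$. Since $\|\mX\|_1\ge\vs^T\mX\vs+\|\mX_{\Op}\|_1$ and $\|\vx\vx^T\|_1=\vs^T\vx\vx^T\vs$, comparing the two objective values gives
\begin{equation}\label{descent}
\vs^T\mH\vs+\|\mH_{\Op}\|_1+\lambda\tr(\mH)\le0.
\end{equation}
Because $\mX\succeq0$, the quadratic form of $\mH$ is nonnegative on the hyperplane $\vx^\perp$. Thus $\mH$ has at most one negative eigenvalue, and so $\tr(\mH)\ge\|\mH\|_*-2$. Moreover, the projection $\vw=\vs-\|\vx\|_1\vx$ of $\vs$ onto $\vx^\perp$ has $\|\vw\|_2\le\|\vs\|_2=\sqrt k$, whence
\[
\vs^T\mH\vs\ge\vs^T\mH\vs-\vw^T\mH\vw=(\vs-\vw)^T\mH(\vs+\vw)\ge-2\sqrt k\|\vx\|_1\ge-2\lambda.
\]
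Substituting these two bounds into \eqref{descent} shows that $\mH\in K$.
\end{proof}

\subsection{Key lemma}
The indicator of a constraint $q=0$ is at most $e^{\pm\theta q}$ for either sign. With a random sign, replacing the indicator by the exponential gains a fixed factor on average, even inside a maximum over $K$.

\begin{lemma}\label{key}
For every $\theta>0$,
\[
\P(K\cap\ker\cA\ne\emptyset)\le(1+\theta/4)^{-m}\,\E\max_{\mH\in K}e^{\theta\langle\mS,\mH\rangle}.
\]
\end{lemma}

\begin{proof}
Write $q_i(\mH)=\vz_i^T\mH\vz_i$, and for $j=0,\dots,m$ put
\[
M_j=\max_{\mH\in K}\ \prod_{i\le j}e^{\theta\eps_iq_i(\mH)}\prod_{i>j}1_{\{q_i(\mH)=0\}}.
\]
Such products are upper semicontinuous in $\mH$, so they attain their maxima on $K$. The variable $M_0$ is the indicator of the event $K\cap\ker\cA\ne\emptyset$, and $M_m=\max_{\mH\in K}e^{\theta\langle\mS,\mH\rangle}$. It is therefore enough to show that $\E M_j\ge(1+\theta/4)\E M_{j-1}$ for $1\le j\le m$.

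Condition on all $(\vz_i,\eps_i)$ with $i\ne j$, and let $\E_j$ denote expectation over $(\vz_j,\eps_j)$. The product $F(\mH)\ge0$ of the factors with $i\ne j$ is now a fixed function. Let $\mH_0$ maximize it on $K$. We have
\[
M_{j-1}=\max_{\mH\in K}F(\mH)1_{\{q_j(\mH)=0\}}\le F(\mH_0),\qquad M_j=\max_{\mH\in K}F(\mH)e^{\theta\eps_jq_j(\mH)}.
\]
Given $\vz_j$, one of the two values of $\eps_j$ makes $\eps_jq_j(\mH_0)=|q_j(\mH_0)|$. For that value, $M_j\ge F(\mH_0)(1+\theta|q_j(\mH_0)|)$. For the other value we use $M_j\ge M_{j-1}$, noting that $M_{j-1}$ does not depend on $\eps_j$. Now average over $\eps_j$ and then over $\vz_j$. Since $\mH_0$ is fixed, Lemma \ref{first} gives
\[
\E_jM_j\ge\frac12\Big(1+\frac\theta2\Big)F(\mH_0)+\frac12\E_jM_{j-1}\ge\Big(1+\frac\theta4\Big)\E_jM_{j-1}.
\]
Taking the expectation over the remaining variables finishes the proof.
\end{proof}

\subsection{Choice of the exponent}
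\begin{proof}[Proof of Theorem \ref{thm1}]
Every $\mH\in K$ satisfies
\begin{align*}
\langle\mS,\mH\rangle=\langle\mS_\Omega,\mH\rangle+\langle\mS,\mH_{\Op}\rangle
&\le\|\mS_\Omega\|\,\|\mH\|_*+\|\mS\|_\infty\|\mH_{\Op}\|_1\\
&\le4\max\left(\|\mS_\Omega\|,\ \lambda\|\mS\|_\infty\right).
\end{align*}
Take $t=2^{-10}$ and $\theta=t/(4\lambda^2)$. Since $\|\vx\|_1\ge1$, we have $\lambda^2\ge k\ge1$. Jensen's inequality for the concave function $y\mapsto y^{1/\lambda^2}$ and Lemma \ref{mgf} yield
\begin{align*}
\E\max_{\mH\in K}e^{\theta\langle\mS,\mH\rangle}
&\le\left(\E e^{t\|\mS_\Omega\|}\right)^{1/\lambda^2}+\E e^{(t/\lambda)\|\mS\|_\infty}\\
&\le18e^{16t^2m/\lambda^2}+2n^2e^{4t^2m/\lambda^2}\le7n^2e^{16t^2m/\lambda^2}.
\end{align*}
Also $1+\theta/4\ge e^{\theta/8}$, because $\theta\le1$. By Lemmas \ref{cone} and \ref{key}, recovery fails with probability at most
\[
7n^2\exp\left(\Big(16t^2-\frac t{32}\Big)\frac m{\lambda^2}\right)=7n^2\exp\left(-2^{-16}\,m/\lambda^2\right).\qedhere
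\]
\end{proof}

\section{The proof of Theorem \ref{thm2}}
We keep the two cases of \cite{LV} and their bound on $\max_jb_j$. In place of their analysis of dual certificates, we compare $\vx\vx^T$ with one explicit feasible matrix in each case. Oymak et al.\ \cite{OJFEH} earlier derived related lower bounds from the smallest singular value of the lifted measurement operator.

Let $\mZ$ be the $m\times n$ matrix with rows $\vz_j^T$. We use one standard fact \cite[Corollary 5.35]{Vershynin}: for $m\le n$ and $r\ge0$, the smallest of the $m$ singular values of $\mZ$ is at least $\sqrt n-\sqrt m-r$ with probability at least $1-2e^{-r^2/2}$.

\begin{lemma}\label{event}
Suppose $4\le m\le n/(40\log n)$. With probability at least $1-m/n^5$, the right inverse $\mZ^+=\mZ^T(\mZ\mZ^T)^{-1}$ exists, $\|\mZ^+\|^2\le2.2/n$, and $\max_jb_j\le10\log n$.
\end{lemma}

\begin{proof}
The hypothesis gives $n\ge160\log n$. This forces $n>700$, and hence $m\le n/256$. Take $r=\sqrt n/4$ above. Outside an event of probability $2e^{-n/32}\le2n^{-5}$, the smallest singular value is at least $11\sqrt n/16$, and $(16/11)^2<2.2$. Next, a standard normal variable $g$ satisfies $\P(|g|>a)\le\frac12e^{-a^2/2}$ for $a\ge2$, so $\P(b_j>10\log n)\le\frac12n^{-5}$. The total exceptional probability is at most $(2+m/2)n^{-5}\le m/n^5$.
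\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Work on the event of Lemma \ref{event}, which does not depend on $\lambda$, and suppose that $\vx\vx^T$ is a minimizer. Every $n\times n$ matrix $\mX$ of rank at most $m$ satisfies
\begin{equation}\label{rank}
\|\mX\|_1\le n\|\mX\|_F\le n\sqrt m\,\|\mX\|.
\end{equation}

\medskip\noindent\textbf{Case 1: $\lambda<-k/2$.}
Let $\mQ$ be the orthogonal projection onto the span of the $\vz_j$, which has dimension $m$. The matrix $\vx\vx^T+\mI-\mQ$ is feasible. Optimality, the triangle inequality, \eqref{rank} and $m\le n/2$ give
\[
0\le\|\mI-\mQ\|_1+\lambda(n-m)\le n+n\sqrt m-kn/4.
\]
Since $k\ge4$, it follows that $m\ge(k/4-1)^2$.

\medskip\noindent\textbf{Case 2: $\lambda\ge-k/2$.}
The matrix $\mX=\mZ^+\diag(b_1,\dots,b_m)(\mZ^+)^T$ is feasible, because $\mX\succeq0$ and $\mZ\mX\mZ^T=\diag(b_1,\dots,b_m)$. Its rank is at most $m$ and $\|\mX\|\le22(\log n)/n$, so $0\le\tr(\mX)\le22/40<1$. By \eqref{rank} and optimality,
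\[
22\sqrt m\log n\ge\|\mX\|_1\ge\|\vx\|_1^2+\lambda\big(1-\tr(\mX)\big)\ge\|\vx\|_1^2-k/2.
\]
As $22^2<500$, we obtain $m\ge\max(\|\vx\|_1^2-k/2,0)^2/(500\log^2n)$.
\end{proof}

\section{Discussion}
For given $\lambda$, the set $K$ depends on $\vx$ only through its support, so the proof of Theorem \ref{thm1} also gives uniform recovery. Replace $K$ by its union over all supports of size $k$, and $\|\mS_\Omega\|$ by its maximum over those supports. The factor $9^k$ in Lemma \ref{mgf} becomes at most $(9n)^k$, and the constant $18$ in the final estimate becomes $18n$. Thus, with probability at least $1-11n^2\exp(-2^{-16}m/\lambda^2)$, the program recovers simultaneously all unit vectors with $k$ nonzero entries and $\sqrt k\|\vx\|_1\le\lambda$.

Lemma \ref{key} uses only the compactness of $K$, the independence of the measurements and the first moment bound of Lemma \ref{first}, so it is available for other exact recovery problems. As stated, it gives no lower bound on the size of $\cA(\mH)$ for $\mH\in K$. Stability under noise, which is not part of the theorem of \cite{LV}, needs such a bound, and for it we refer to \cite{CCG}.

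\end{document}
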